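# Onsager–Machlup theory of non-equilibrium thermal fluctuations without local stationarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Onsager–Machlup theory is extended to nonlinear relaxation with state-dependent memory, without approximating the process by a sequence of stationary states. Causality, microscopic reversibility and additivity of the noise are shown to fix the format of the relaxation equation. In the limit of a large system, the two-time correlation function and the covariance then follow exactly from two linear responses of the mean value, for any ratio of the memory time to the relaxation time. We also find the best accuracy attainable from the inputs of the locally stationary theory, and apply the results to colloidal dispersions.

## I. Introduction

This paper removes the central approximation of Medina-Noyola's non-equilibrium generalization [1] of the Onsager–Machlup theory [2]. That generalization describes fluctuations around a relaxing mean value $\bar a_t$. Their covariance $\sigma(t)=C(t,t)$ and two-time correlation function $C$ are taken to obey

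$$\frac{d\sigma}{dt}=-\mathcal L^*\mathcal E\sigma-\sigma\mathcal E\mathcal L^{*\dagger}+\mathcal L^*+\mathcal L^{*\dagger},\tag{1.1}$$

$$\partial_\tau C(t+\tau,t)=-\omega\,\sigma^{-1}(t)\,C(t+\tau,t)-\int_0^\tau L[\tau-\tau';\bar a_t]\,\sigma^{-1}(t)\,C(t+\tau',t)\,d\tau'.\tag{1.2}$$

Here $\mathcal E$ is minus the Hessian of the entropy, $\omega$ is antisymmetric, $L[\tau;a]$ is the memory kernel at the frozen state $a$, and $\mathcal L^*=\omega+\int_0^\infty L\,d\tau$. The dagger denotes transposition.

These equations underlie the non-equilibrium self-consistent generalized Langevin equation theory of glasses and gels [3]. Their derivation, like its later reformulation [4], applies results for stationary processes [5] piecewise in time. It therefore needs correlations to decay before the state changes, a condition that is doubtful in an ageing material.

Several exact results avoid this condition. Without memory there is the theory of van Kampen and Keizer [6]. Covariances have been written as products of response functions for steady states [7,8], and recently for non-stationary Markov jump processes [9]. The latter result uses the responses to every microscopic transition rate, and its non-Markovian counterpart [10] uses responses conditioned on the whole past.

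Projection operators give exact non-stationary memory equations [11], but their kernel is defined by the ensemble whose correlations are sought. Closest to our starting point are the transient correlation formalism [12] and the work of Post, Wolf and Stock [13]. The latter identify a two-time friction kernel with the autocorrelation of a Gaussian constraint force in a pulling experiment. Here we need the fluctuations of a freely relaxing system, which feed back on the kernel itself.

Our main result is

$$C(t,s)=G(t,0)\,\sigma^0\,G(s,0)^\dagger+\int_0^{\min(t,s)}\left[R(t,u)G(s,u)^\dagger+G(t,u)R(s,u)^\dagger\right]du.\tag{1.3}$$

The matrices $G$ and $R$ are the responses of the mean value to an injection of the extensive variables and to their conjugate fields, and $\sigma^0=\sigma(0)$. Neither the entropy nor the memory kernel appears. To our knowledge this formula is new, as are the characterization of history-dependent kernels on which it rests and the optimal error orders of Sec. V.

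Section II states the physical postulates and Sec. III derives the mathematical model they imply. Section IV proves Eq. (1.3), and Sec. V examines what survives with less information or weaker assumptions. The theory is summarized in Sec. VI and applied to colloids in Sec. VII. Section VIII discusses its scope.

## II. Non-equilibrium relaxation and microscopic reversibility

Let the vector $a$ collect finitely many extensive variables per unit size, and let $\epsilon$ be the inverse size of the system. The entropy is $k_BS(a)/\epsilon$, and we write $F=\nabla S$ and $\mathcal E=-\nabla\nabla S$. In the presence of a source $j$ and a field $h$, the balance equation and the thermodynamic force are

$$a_t=a_0+Q_t+\int_0^t j_u\,du,\qquad X_t=F(a_t)+h_t.\tag{2.1}$$

The random vector $Q_t$ is the amount transferred by internal processes up to time $t$. The degrees of freedom not listed in $a$ are in equilibrium at $t=0$.

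With $j$ and $h$ one can in principle impose both $a_t$ and $X_t$ on an interval $[0,T]$ and record $Q$. We call the pair $(a,X)$ a *protocol*. Its two paths are continuous, and $X$, like the test functions $\lambda,\mu$ below, is piecewise smooth. We write $\langle\lambda,dQ\rangle=\int_0^T\lambda_t^\dagger dQ_t$ and $\langle\lambda,J\rangle=\int_0^T\lambda_t^\dagger J_t\,dt$.

Let $P$ be the diagonal matrix of time-reversal parities. The reversed path is $\tilde a_t=Pa_{T-t}$, and likewise for $X$ and $\lambda$. The reversed record is $\tilde Q_t=P(Q_{T-t}-Q_T)$, so that $\langle\tilde\lambda,d\tilde Q\rangle=-\langle\lambda,dQ\rangle$. We adopt three postulates.

**(P1) Causality.** The law of $Q$ on $[0,t]$ depends only on the protocol on $[0,t]$.

**(P2) Microscopic reversibility.** The fluctuation relation [14] holds. That is, for every bounded functional $\Phi$,

$$\mathbb E_{a,X}\left[\Phi(\tilde Q)\,e^{-\langle X,dQ\rangle/\epsilon}\right]=\mathbb E_{\tilde a,\tilde X}\,\Phi(Q).\tag{2.2}$$

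**(P3) Additive noise.** The record has the form

$$Q_t=\int_0^tJ_u[a,X]\,du+\sqrt\epsilon\,Z_t[a].\tag{2.3}$$

The centered noise $Z$ may depend on the whole history of the state, but not on the force. Neither $J$ nor $Z$ depends on $\epsilon$.

We take the mean flux $J_t$ to be continuous in $t$, and the noise to have a white and a colored part:

$$N_a(\lambda,\mu)\equiv\mathbb E\,\langle\lambda,dZ\rangle\langle\mu,dZ\rangle=2\int\lambda_t^\dagger L^0(t;a)\mu_t\,dt+\iint\lambda_t^\dagger L(t,s;a)\mu_s\,dt\,ds.\tag{2.4}$$

Here $L^0$ is symmetric and continuous in $t$, $L$ is continuous on $s\le t$, and $L(s,t;a)=L(t,s;a)^\dagger$ for $s<t$. No relation between $J$ and $L$ is assumed.

## III. The reversible flux, a reference mathematical model

In Ref. [5] stationarity forces a rigid format on a linear stochastic equation. We now show that (P1)–(P3) do the same for a nonlinear, non-stationary one.

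### A. Consequences of reversibility

Fix $a$ and $\lambda$, and let $Y=\langle\lambda,dZ\rangle$. For $X=-r\sqrt\epsilon\,\lambda$ the weight in Eq. (2.2) is proportional to $e^{rY}$. The choice $\Phi=1$ shows that $\ln\mathbb E\,e^{rY}$ is finite for all $r$.

The second derivative of this function is the variance of $Y$ under the weighted law. By Eq. (2.2) that variance equals $N_{\tilde a}(\tilde\lambda,\tilde\lambda)$, which is independent of $r$. Hence $Z$ is Gaussian, and

$$N_a(\lambda,\mu)=N_{\tilde a}(\tilde\lambda,\tilde\mu).\tag{3.1}$$

For a Gaussian law, the weight in Eq. (2.2) shifts the mean of $\langle\lambda,dQ\rangle$ by $-N_a(\lambda,X)$. Equating the means and the normalizations of the two sides gives

$$\langle\lambda,J[a,X]\rangle+\langle\tilde\lambda,J[\tilde a,\tilde X]\rangle=N_a(\lambda,X),\qquad\langle X,J[a,X]\rangle=\tfrac12N_a(X,X).\tag{3.2}$$

Conversely, Eqs. (3.1) and (3.2) imply (P2) for Gaussian noise.

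### B. Locality and reciprocity of the kernel

Comparing the kernels on the two sides of Eq. (3.1), we find

$$L(t,s;a)=P\,L(T-s,T-t;\tilde a)^\dagger P,\qquad L^0(t;a)=P\,L^0(T-t;\tilde a)\,P.\tag{3.3}$$

Let $s<t$. By (P1) we may end the experiment at $T=t$, so that $L(t,s;a)=PL(t-s,0;\tilde a)^\dagger P$. By (P1) again, the right side involves only $\tilde a$ on $[0,t-s]$. Thus $L(t,s;a)$ depends only on the segment of $a$ between $s$ and $t$, and not on where that segment lies on the time axis. We call such a kernel *local*.

In the second relation of Eq. (3.3), take $0<t<T$. The left side depends only on the past of $a$, and the right side only on its future. Past and future can be chosen independently, including their durations, as long as they share the value $a_t$. Hence $L^0(t;a)=L^0(a_t)$.

### C. The flux–force law

Define

$$v_t[a,X]=J_t[a,X]-L^0(a_t)X_t-\int_0^tL(t,s;a)X_s\,ds.$$

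Since $\lambda$ is arbitrary, the first of Eqs. (3.2) reads

$$J_t[a,X]+PJ_{T-t}[\tilde a,\tilde X]=2L^0(a_t)X_t+\int_0^TL(t,s;a)X_s\,ds.$$

Splitting the integral at $s=t$ and using Eq. (3.3) for $s>t$, we obtain $v_t[a,X]=-Pv_{T-t}[\tilde a,\tilde X]$. Once more one side depends on the past and the other on the future. Therefore $v_t=v(a_t,X_t)$, with $v(Pa,PX)=-Pv(a,X)$. The second of Eqs. (3.2) gives $\int_0^TX^\dagger v\,dt=0$ for every $T$, so $X^\dagger v=0$.

These steps can be reversed, and we have proved the following.

*Postulates (P1)–(P3) hold if and only if the noise is Gaussian and*

$$J_t[a,X]=v(a_t,X_t)+L^0(a_t)X_t+\int_0^tL(t,s;a)X_s\,ds,\tag{3.4}$$

*where $v$ has the two properties just stated, and the noise kernels $L^0$ and $L$ are local and obey the reciprocity relations (3.3).*

If all variables are even under time reversal, $v=0$. Otherwise we make the usual further assumption that the reversible flux is linear, $v=\omega(a)X$, in which case $\omega$ is antisymmetric. We write $K=\omega+L^0$.

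### D. Realizations

Let $y$ be a vector of hidden modes, initially Gaussian with zero mean and covariance $\epsilon I$. Consider the Itô equation

$$d\begin{pmatrix}Q\\y\end{pmatrix}=M(a_t)\begin{pmatrix}X_t\\-y\end{pmatrix}dt+\sqrt\epsilon\,\Sigma(a_t)\,dW,\qquad\Sigma\Sigma^\dagger=M+M^\dagger.\tag{3.5}$$

We require $M(Pa)^\dagger=\hat PM(a)\hat P$, where $\hat P$ also contains the parities of $y$. Let $U(t,s)$ be the propagator of $\dot y=-M_{22}(a_t)y$. Eliminating the mean of $y$ gives Eq. (3.4), with

$$K=M_{11},\qquad L(t,s;a)=-M_{12}(a_t)\,U(t,s)\,M_{21}(a_s).\tag{3.6}$$

The fluctuation $\eta=(y-\mathbb Ey)/\sqrt\epsilon$ is independent of $X$ and has covariance $I$ at all times. For $t>s$,

$$\mathbb E[\eta_t\,dZ_s^\dagger]=U(t,s)\left[-M_{12}^\dagger+(M_{21}+M_{12}^\dagger)\right](a_s)\,ds.$$

The noise kernel is therefore the same $L$. It is local, and the symmetry of $M$ gives Eq. (3.3), so the postulates hold.

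This family includes nonlinear couplings of Zwanzig's type [15]. For $M=b(a)M^0$ it gives material-time kernels of Narayanaswamy's type [16], $L=b(a_t)\,\ell\big(\int_s^tb(a_u)du\big)\,b(a_s)$. Equation (3.4) also admits kernels with non-integrable tails, for which $\mathcal L^*$ in Eq. (1.1) does not exist.

## IV. Exact theory of non-stationary fluctuations

### A. Relaxation equation and its linearization

We now release the state. Let $\mathcal R_t[a]=J_t[a,F(a)+h]$, with $h$ and $j$ bounded. Equations (2.1) and (2.3) become

$$a_t=a^0+\sqrt\epsilon\,\varphi_0+\int_0^t(\mathcal R_u[a]+j_u)\,du+\sqrt\epsilon\,Z_t[a].\tag{4.1}$$

The initial fluctuation $\varphi_0$ is centered and independent of the noise. It has covariance $\sigma^0$ and a finite fourth moment.

We use two regularity conditions. First, $F$, $K$ and $L(t,s;\cdot)$ are bounded, together with their first two derivatives. The derivative $D$ with respect to a path is taken in the supremum norm. Unbounded coefficients are understood to be cut off away from the mean trajectory.

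Second, write $\|z\|_p=(\mathbb E\sup_{t\le T}|z_t|^p)^{1/p}$. We assume that Eq. (4.1) has a non-anticipating solution, and that for non-anticipating $a$ and deterministic $b$,

$$\|Z[a]\|_4\le c,\qquad\|Z[a]-Z[b]\|_2\le c\,\|a-b\|_4.\tag{4.2}$$

Constants $c$ may depend on $T$. For the model (3.5), with $M$ and $\Sigma$ bounded and Lipschitz, Eq. (4.2) follows from the Burkholder, Hölder and Gronwall inequalities.

Let $\bar a$ solve

$$\frac{d\bar a_t}{dt}=K(\bar a_t)\bar X_t+\int_0^tL(t,s;\bar a)\bar X_s\,ds+j_t,\qquad\bar X=F(\bar a)+h,\quad\bar a_0=a^0.\tag{4.3}$$

From here on, coefficients without a state argument are evaluated along $\bar a$. The linearization $\mathcal H=D\mathcal R[\bar a]$ is

$$(\mathcal H\varphi)_t=-K_t\mathcal E_t\varphi_t-\int_0^tL(t,s)\mathcal E_s\varphi_s\,ds+DK_t[\varphi_t]\bar X_t+\int_0^tDL(t,s)[\varphi]\bar X_s\,ds.\tag{4.4}$$

The last two terms describe fluctuations of the kinetic coefficients. Define $\varphi$ by

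$$\varphi_t=\varphi_0+\int_0^t(\mathcal H\varphi)_u\,du+Z_t[\bar a].\tag{4.5}$$

Since $\mathcal R$ is causal and Lipschitz, Gronwall's inequality gives $\sup|a-\bar a|\le c\sqrt\epsilon\,(|\varphi_0|+\sup|Z[a]|)$. Hence $\|a-\bar a\|_4\le c\sqrt\epsilon$. By Taylor's formula, the remainder $r=a-\bar a-\sqrt\epsilon\,\varphi$ satisfies

$$r_t=\int_0^t(\mathcal Hr)_u\,du+O\big(\sup|a-\bar a|^2\big)+\sqrt\epsilon\,\big(Z_t[a]-Z_t[\bar a]\big).$$

Both forcing terms are $O(\epsilon)$ in the norm $\|\cdot\|_2$, the second by Eq. (4.2). A second use of Gronwall's inequality yields $\|r\|_2\le c\epsilon$. With $C(t,s)\equiv\mathbb E\,\varphi_t\varphi_s^\dagger$ we conclude that, uniformly on $[0,T]$,

$$\mathbb E\,a_t=\bar a_t+O(\epsilon),\qquad\epsilon^{-1}\mathrm{Cov}(a_t,a_s)=C(t,s)+O(\sqrt\epsilon).\tag{4.6}$$

Adding a bounded drift of order $\epsilon$ to Eq. (4.1) would not alter these estimates.

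### B. The two-response formula

Each $(\mathcal H\varphi)_t$ is the integral of $\varphi$ against a finite measure on $[0,t]$, so $\mathcal H$ also acts on bounded paths with jumps. Define $G(t,u)=0$ for $t<u$, and

$$G(t,u)=I+\int_u^t\big(\mathcal HG(\cdot,u)\big)_w\,dw\qquad(t\ge u).\tag{4.7}$$

Picard iteration gives a unique bounded solution. Linearizing Eq. (4.3) shows that $G(t,u)=\delta\bar a_t/\delta j_u$ and $G(t,0)=\partial\bar a_t/\partial a^0$.

A change $\delta h$ of the field enters Eq. (4.3) as the source $K_t\,\delta h_t+\int_0^tL(t,s)\,\delta h_s\,ds$. Consequently

$$R(t,u)\equiv\frac{\delta\bar a_t}{\delta h_u}=G(t,u)K_u+\int_u^tG(t,w)L(w,u)\,dw.\tag{4.8}$$

By Fubini's theorem, Eq. (4.5) is solved by $\varphi_t=G(t,0)\varphi_0+\int_0^tG(t,u)\,dZ_u$. Equation (2.4) then gives

$$\begin{aligned}C(t,s)={}&G(t,0)\sigma^0G(s,0)^\dagger+\int G(t,u)\,(K_u+K_u^\dagger)\,G(s,u)^\dagger du\\&+\iint G(t,w)\,L(w,u)\,G(s,u)^\dagger\,dw\,du.\end{aligned}\tag{4.9}$$

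By Eq. (4.8), the term with $K_u$ and the region $w>u$ of the double integral add up to $\int R(t,u)G(s,u)^\dagger du$. In the region $w<u$ we have $L(w,u)=L(u,w)^\dagger$. That region and the term with $K_u^\dagger$ add up to $\int G(t,w)R(s,w)^\dagger dw$. This proves the main result.

*Under the assumptions above, the limiting correlation function in Eq. (4.6) is given exactly by Eq. (1.3), for every initial state and every driving $h,j$.*

Differentiating Eq. (4.9) gives the exact replacements of Eqs. (1.2) and (1.1):

$$\partial_tC(t,s)=\big(\mathcal HC(\cdot,s)\big)_t+\int_0^sL(t,u)G(s,u)^\dagger du\qquad(t>s),\tag{4.10}$$

$$\frac{d\sigma}{dt}=B_t+B_t^\dagger,\qquad B_t=\big(\mathcal HC(\cdot,t)\big)_t+L^0_t+\int_0^tL(t,u)G(t,u)^\dagger du.\tag{4.11}$$

### C. Comparison with the locally stationary theory

Suppose first that the last two terms of Eq. (4.4) vanish and that $\mathcal E_t$ is invertible. Inject an infinitesimal vector $e$ at time $s$, and apply the field $\delta h_u=\mathcal E_ue$ afterwards. The force is unchanged, so the displacement remains equal to $e$. Thus

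$$I=G(t,s)+\int_s^tR(t,u)\,\mathcal E_u\,du,$$

or $R(t,u)=\partial_uG(t,u)\,\mathcal E_u^{-1}$. Integrating Eq. (1.3) by parts, we find for $t\ge s$

$$C(t,s)=G(t,s)\mathcal E_s^{-1}+G(t,0)(\sigma^0-\mathcal E_0^{-1})G(s,0)^\dagger-\int_0^sG(t,u)\frac{d\mathcal E_u^{-1}}{du}G(s,u)^\dagger du.\tag{4.12}$$

In equilibrium only the first term survives. We then recover Eq. (1.2), with the white part $2\delta(\tau)L^0$ included in its kernel.

Without memory, Eq. (4.11) is the van Kampen–Keizer equation. It reduces to Eq. (1.1) when $DK[\cdot]\bar X=0$. In general the two differ by a term of order one, however short the memory.

Finally, Eqs. (1.1) and (1.2) need not describe any stochastic process. Take one variable and a continuous kernel. Equation (1.2) gives $C(t+\tau,t)=\sigma(t)+O(\tau^2)$, so that

$$C(t+\tau,t)^2-\sigma(t)\sigma(t+\tau)=-\sigma\dot\sigma\,\tau+O(\tau^2).$$

This violates the Cauchy–Schwarz inequality whenever Eq. (1.1) makes the variance decrease. Equation (1.3) is free of this defect, being the covariance of $\varphi$.

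## V. Limits of a canonical description

### A. What the frozen kernel determines

The inputs of Ref. [1] are $S$, $K$ and the frozen kernel $L[\tau;x]$, which is $L(\tau,0;a)$ on the constant path $a=x$. Let us find how accurately they determine $\bar a$ and $C$ when the memory time $\theta\le1$ is short.

Set $h=j=0$. Consider two local kernels $L^{(1)}$ and $L^{(2)}$ with the same frozen kernel, and the same $S$, $K$, $a^0$ and $\sigma^0$. Suppose both kernels and their first three path derivatives are bounded by $g(t-s)$, where

$$\int_0^\infty(1+\tau^2/\theta^2)\,g(\tau)\,d\tau\le c.\tag{5.1}$$

*Then, on $[0,T]$ and with $c$ independent of $\theta$,*

$$|\bar a^{(1)}-\bar a^{(2)}|+|C^{(1)}-C^{(2)}|\le c\,\theta^p,\tag{5.2}$$

*with $p=1$. If both kernels are unchanged by reflecting the segment, $a_u\to a^*_u=a_{s+t-u}$, the bound holds with $p=2$.*

By Eq. (3.3), reflection invariance is automatic for even variables with a symmetric matrix $L(t,s;a)$. In particular it holds for a single even variable. The proof has three steps.

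**Regularity.** Call a function $\gamma$ *tame* if $|\gamma|\le c$ and

$$|\gamma_w-\gamma_u|\le c\theta+\nu([u,w])\qquad(u<w)$$

for some measure $\nu$ of mass at most $c$. Sums and products of tame functions are tame. Below, "Lipschitz" means bounded and Lipschitz uniformly in $\theta$.

If $a$ is Lipschitz and $\gamma$ is tame, then $u\mapsto\int_0^uL(u,u-\tau;a)\gamma_{u-\tau}\,d\tau$ is tame. Indeed, locality bounds its increment between $u$ and $w$ by

$$c(w-u)+\int g(\tau)\big[c\theta+\nu([u-\tau,w-\tau])\big]d\tau+c\int_u^wg(\tau)\,d\tau.$$

The same estimate applies to $\int_u^TL(u,s;a)\gamma_s\,ds$, with $g(T-\tau)$ in the last term. It also applies with $L$ replaced by $DL[\phi]$, for Lipschitz $\phi$. Hence $d\bar a/dt$ is tame, and so is $\mathcal H\phi$.

Next we show that $G(s,\cdot)$ is tame. Let $u<w\le s$, and let $\chi$ equal $I$ on $[u,w)$ and zero elsewhere. The function $z=G(\cdot,u)-G(\cdot,w)-\chi$ solves $z_t=\int_0^t(\mathcal Hz+\mathcal H\chi)$.

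Now $|(\mathcal H\chi)_t|$ vanishes for $t<u$ and is bounded on $[u,w]$. By locality it is at most $c\int_{t-w}^\infty g$ for $t>w$. Its time integral is therefore at most $c(w-u+\theta)$, and by Gronwall's inequality so is $|z_s|$. The jump of $G(s,u)$ at $u=s$ adds only an atom to $\nu$.

By Eq. (4.9), the function $\phi=C(\cdot,s)$ obeys

$$\dot\phi_u=(\mathcal H\phi)_u+2L^0_uG(s,u)^\dagger+\int_0^TL(u,w)G(s,w)^\dagger dw.$$

It is therefore Lipschitz, with a tame derivative.

**Comparison of the kernels.** The difference $\Delta=L^{(1)}-L^{(2)}$ vanishes on constant paths. Let $a$ have a tame derivative, and put $\tau=t-s$ and $x=(a_s+a_t)/2$. On $[s,t]$,

$$|a-x|\le c\tau,\qquad\left|\tfrac12(a+a^*)-x\right|\le\tau\big[c\theta+\nu([s,t])\big].$$

The first inequality gives $|\Delta(t,s;a)|\le c\tau g(\tau)$. Under reflection invariance, $\Delta(a)=\frac12[\Delta(a)+\Delta(a^*)]$, and Taylor expansion about $x$ gives instead

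$$|\Delta(t,s;a)|\le c\,g(\tau)\big[\tau^2+\tau\theta+\tau\,\nu([s,t])\big].$$

Since $\int\nu([s,s+\tau])\,ds\le c\tau$, Eq. (5.1) yields $\iint_{s<t}|\Delta|\le c\theta^p$ in the two cases.

The functional $(a,\phi)\mapsto D\Delta(a)[\phi]$ vanishes on constant pairs and inherits reflection invariance. It therefore obeys the same bound when $\phi$ is Lipschitz with a tame derivative.

**Comparison of the solutions.** We now have $\int_0^T|\mathcal R^{(1)}_t[a]-\mathcal R^{(2)}_t[a]|\,dt\le c\theta^p$ for $a=\bar a^{(2)}$. Gronwall's inequality gives Eq. (5.2) for the means.

Exchanging $\bar a^{(1)}$ and $\bar a^{(2)}$ in the coefficients thus costs $c\theta^p$. It follows that, for $\phi$ as above,

$$\int_0^T\big|(\mathcal H^{(1)}-\mathcal H^{(2)})\phi\big|\,dt\le c\theta^p,\qquad\big|(N^{(1)}-N^{(2)})(\lambda,\mu)\big|\le c\theta^p\sup|\lambda|\sup|\mu|.\tag{5.3}$$

Write Eq. (4.9) as $C=G\mathsf NG^\dagger$, where $\mathsf N$ is the covariance of the pair $(\varphi_0,dZ)$. Then

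$$\begin{aligned}C^{(1)}-C^{(2)}={}&(G^{(1)}-G^{(2)})\mathsf N^{(1)}G^{(1)\dagger}+G^{(2)}(\mathsf N^{(1)}-\mathsf N^{(2)})G^{(1)\dagger}\\&+G^{(2)}\mathsf N^{(2)}(G^{(1)}-G^{(2)})^\dagger.\end{aligned}$$

The middle term is $O(\theta^p)$ by Eq. (5.3). At fixed $s$, the first term is the difference between solutions of the two linearized equations with identical initial value and forcing. One of these solutions is $C^{(1)}(\cdot,s)$, whose derivative is tame. Equation (5.3) and Gronwall's inequality bound the difference by $c\theta^p$. The transpose of the last term is treated in the same way with $C^{(2)}$, which completes the proof.

Positivity of the kernels was not used. Hence, in the reflection-invariant case, Eqs. (4.3) and (4.9) with

$$L(t,s;a)\;\to\;\tfrac12\big(L[t-s;a_t]+L[t-s;a_s]\big)\tag{5.4}$$

give $\bar a$, $\sigma$ and $C$ with error $O(\theta^2)$. This prescription uses only the inputs of Ref. [1].

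### B. Optimality of these orders

Take $S=-|a|^2/2$, $K=0$ and $L^{(1)}=\ell(t-s)I$, with $\ell(\tau)=\theta^{-1}e^{-\tau/\theta}$. Let $\Omega$ be the rotation of the plane by a right angle. For two variables and for one variable, respectively, choose

$$L^{(2)}=\ell(t-s)\,e^{(a_{1,t}-a_{1,s})\Omega},\qquad L^{(2)}=\ell(t-s)\cos(a_t-a_s).$$

Both have the same frozen kernel as $L^{(1)}$. Both are of the form (3.6) with odd hidden modes: take $M_{22}=I/\theta$, and let $M_{21}^\dagger=-M_{12}$ be $\theta^{-1/2}e^{a_1\Omega}$ or its first row.

The first mean solves $\theta\ddot a+\dot a+a=0$. As $\theta\to0$, both means therefore tend to $a^0e^{-t}$, and their derivatives converge boundedly for $t>0$. Their difference is

$$\bar a^{(2)}_t-\bar a^{(1)}_t=-\int_0^tdu\,G^{(1)}(t,u)\int_0^u(L^{(2)}-L^{(1)})(u,s;\bar a^{(2)})\,\bar a^{(2)}_s\,ds,$$

and $G^{(1)}(t,u)\to e^{-(t-u)}$ boundedly. Dominated convergence gives, in the two cases,

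$$\frac{\bar a^{(2)}_t-\bar a^{(1)}_t}{\theta}\to a^0_1\,\Omega a^0\,(e^{-t}-e^{-2t}),\qquad\frac{\bar a^{(2)}_t-\bar a^{(1)}_t}{\theta^2}\to\tfrac12(a^0)^3(e^{-t}-e^{-3t}).$$

For $\sigma^0=I$ we have $C(t,0)=\partial\bar a_t/\partial a^0$, and the two means coincide at $a^0=0$. By the mean value theorem, the correlation functions differ at these same orders for some $|a^0|\le1$.

*No theory based on the frozen kernel can therefore improve either exponent in Eq. (5.2).*

### C. Noise that is not additive

Let us now keep (P2) and drop (P3). The following argument carries Stratonovich's quadratic fluctuation-dissipation relation [17] over to a moving state $a$. Define

$$V_a(\lambda,\mu)=\epsilon\ln\mathbb E_{a,\,\mu-\lambda}\,e^{\langle\lambda,dQ\rangle/\epsilon}.$$

We suppose that (P2) extends to bounded forces and that $V$ has four continuous derivatives in the supremum norm. Equation (2.2) states that $V_a(\lambda,\mu)=V_{\tilde a}(-\tilde\mu,-\tilde\lambda)$.

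Denote derivatives in the two arguments by subscripts. Normalization gives $V(0,\mu)=0$, and hence

$$V_1(0,X)[\lambda]=\langle\lambda,J[a,X]\rangle,\qquad V_2(\lambda,0)[X]=-\langle\tilde X,J[\tilde a,-\tilde\lambda]\rangle.$$

The noise covariance at force $X$ is the second derivative of $V(r\lambda,X+r\lambda)$ at $r=0$, namely $2V_{12}(0,X)+V_{11}(0,X)$. We expand the last term in $X$, using $V(\lambda,0)=0$, and obtain

$$N_{a,X}(\lambda,\lambda)=2\langle\lambda,D_XJ[a,X]\lambda\rangle-\langle\tilde X,D_X^2J[\tilde a,0](\tilde\lambda,\tilde\lambda)\rangle+O\big(\sup|X|^2\sup|\lambda|^2\big).\tag{5.5}$$

With $\lambda_u=G(t,u)^\dagger e$, the first term is the integral in Eq. (1.3) for $e^\dagger\sigma(t)e$. The second is a correction that can still be obtained from mean responses.

The remainder cannot be so obtained, in agreement with Stratonovich's analysis of the next order. An explicit example is $dQ=y\,dt$ in the plane, with

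$$dy=(X-y)\,dt+\sqrt{2\epsilon(1-\epsilon q)}\,dW+\sqrt{2\epsilon q}\;\Omega y\,dW',\qquad0\le q<1/\epsilon.\tag{5.6}$$

Here $W'$ is an independent scalar Wiener process, and $y_0$ has the centered Gaussian law of covariance $\epsilon I$.

At $X=0$ the generator is $\mathcal G=(1-\epsilon q)(\epsilon\nabla^2-y\cdot\nabla)+\epsilon q\,\partial_\vartheta^2$, where $\vartheta$ is the polar angle. It is symmetric with respect to that Gaussian law. The adjoint of $\mathcal G+X\cdot\nabla+(\lambda-X)\cdot y/\epsilon$ becomes $\mathcal G+X\cdot\nabla-\lambda\cdot y/\epsilon$ under $y\to-y$. By the Feynman–Kac formula, (P2) holds with $P=I$.

Take $S=-|a|^2/2$. The drift of $(a,y)$ is linear and independent of $q$, and the equilibrium law is also independent of $q$. All mean responses and all equilibrium two-time correlations are therefore the same for every $q$. Yet as $\epsilon\to0$ the covariance exceeds its value at $q=0$ by

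$$2q\int_0^t\gamma(t-u)^2\,(\Omega\dot{\bar a}_u)(\Omega\dot{\bar a}_u)^\dagger\,du,$$

where $\ddot\gamma+\dot\gamma+\gamma=0$, $\gamma(0)=0$ and $\dot\gamma(0)=1$. This excess is quadratic in the force and can be made arbitrarily large. Some postulate about the noise, such as (P3), is thus indispensable.

## VI. General description of non-stationary relaxation

Let us collect the results. The inputs are the entropy $S$, the instantaneous matrix $K$, and a local, reciprocal kernel $L(t,s;a)$. One solves Eq. (4.3) for the mean and Eq. (4.7) for $G$. Equation (4.8) then gives $R$, and Eq. (1.3) gives $C$ and $\sigma$. The only small parameter is the inverse system size.

If $G$ and $R$ are measured, Eq. (1.3) needs no model for the entropy or the kernel. If only the frozen kernel is known, the attainable error is of first order in the memory time. For reflection-invariant kernels it is of second order, and Eq. (5.4) attains it.

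## VII. Application to colloid dynamics

We take $a$ to be the concentration profile, with force $X=-\beta\mu$. Continuum notation is used for brevity; the estimate (4.6) has been proved for finitely many variables.

### A. Free diffusion of a non-uniform profile

Independent Brownian particles provide a check. Here $L=0$, $KX=-D^0\nabla\cdot(n\nabla X)$ and $X=-\ln n$, so that $G$ is the heat kernel. For a test function $f$, put $p_u=e^{(t-u)D^0\nabla^2}f$. Integration by parts gives

$$\frac{d}{du}\int\bar n_up_u^2\,d\mathbf r=2D^0\int\bar n_u|\nabla p_u|^2\,d\mathbf r.$$

For an initial Poisson distribution, Eq. (1.3) then yields the variance

$$\int\bar n_0p_0^2\,d\mathbf r+2D^0\int_0^tdu\int\bar n_u|\nabla p_u|^2\,d\mathbf r=\int\bar n_tf^2\,d\mathbf r.$$

This is the known exact result that Poisson statistics persist. The right side of Eq. (1.1) vanishes at $\sigma=\mathcal E^{-1}=\bar n\,\delta(\mathbf r-\mathbf r')$, so that equation reproduces this result only for a stationary profile.

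### B. Uniform quench with an ageing memory

Consider a uniform dispersion whose mobility ages through spatially uniform structural variables included in $a$. Assume that the kinetic matrices have no elements connecting these variables to the concentration modes.

Translation invariance decouples the modes with $k\ne0$ in the linear theory. Their mean force vanishes, so Eq. (4.12) applies to each of them. Let the quench take the structure factor from $S_i(k)$ toward a fixed value $S_f(k)=1/[n\mathcal E(k)]$. The two-time scattering function is then

$$F(k;t,s)=S_f\,G_k(t,s)+(S_i-S_f)\,G_k(t,0)\,G_k(s,0).\tag{7.1}$$

In terms of the instantaneous mobility $b^0$ and the two-time mobility kernel $b$, the propagator obeys $G_k(s,s)=1$ and

$$\partial_tG_k(t,s)=-\frac{k^2D^0}{S_f}\left[b^0(k;t)\,G_k(t,s)+\int_s^tb(k;t,u)\,G_k(u,s)\,du\right].\tag{7.2}$$

Setting $s=0$ and $s=t$ in Eq. (7.1) eliminates $G_k$:

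$$\frac{S(k;t)-S_f(k)}{S_i(k)-S_f(k)}=\left[\frac{F(k;t,0)}{S_i(k)}\right]^2.\tag{7.3}$$

Without memory this relation is contained in Cook's theory [18]. Here it holds for any ageing kernel, and it involves only quantities measured by scattering.

It implies that a structure factor which arrests before reaching $S_f$ must be accompanied by a permanent correlation with the initial configuration. Equation (1.2) does not enforce this constraint, because it computes $F(k;t,0)$ from the state at waiting time zero alone.

## VIII. Concluding remarks

Causality and microscopic reversibility can take the place of local stationarity in the Onsager–Machlup theory with memory. For additive noise they fix the nonlinear relaxation equation and determine the fluctuations from two macroscopic responses.

The results have three limitations. The error estimates hold on finite time intervals in the limit of a large system, so they do not describe activated escape between entropy basins. Additivity is a physical assumption, and Sec. V C shows what is lost without it. Finally, the theory restricts the form of the kernel but does not calculate it. For glass-forming colloids, the next step is to combine Eqs. (7.1) and (7.2) with a two-time version of the self-consistent closure of Ref. [3].

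## References

[1] M. Medina-Noyola, arXiv:0908.0521 (2009).

[2] L. Onsager and S. Machlup, Phys. Rev. **91**, 1505 (1953); S. Machlup and L. Onsager, *ibid.* **91**, 1512 (1953).

[3] P. E. Ramírez-González and M. Medina-Noyola, Phys. Rev. E **82**, 061503 (2010).

[4] R. Peredo-Ortiz *et al.*, "Non-equilibrium Onsager-Machlup theory," arXiv:2311.00120.

[5] M. Medina-Noyola and J. L. del Río-Correa, Physica A **146**, 483 (1987).

[6] N. G. van Kampen, *Stochastic Processes in Physics and Chemistry* (North-Holland, 1981); J. Keizer, *Statistical Thermodynamics of Nonequilibrium Processes* (Springer, 1987).

[7] T. R. Kirkpatrick and D. Belitz, "Fluctuation-response relation in non-equilibrium systems and active matter," arXiv:2407.01821.

[8] T. Aslyamov, K. Ptaszyński and M. Esposito, "Macroscopic fluctuation-response theory and its use for gene regulatory networks," arXiv:2510.17587.

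[9] T. Aslyamov and M. Esposito, "Dynamical fluctuation-response relations," arXiv:2604.24626.

[10] J. Zheng and Z. Lu, "The memory hidden in response fluctuations," arXiv:2608.20328.

[11] H. Meyer, Th. Voigtmann and T. Schilling, J. Chem. Phys. **147**, 214110 (2017); C. Widder, J. Zimmer and T. Schilling, arXiv:2503.20457.

[12] D. J. Evans and G. P. Morriss, *Statistical Mechanics of Nonequilibrium Liquids* (Academic, 1990).

[13] M. Post, S. Wolf and G. Stock, "Molecular origin of driving-dependent friction in fluids," arXiv:2202.06786.

[14] G. N. Bochkov and Yu. E. Kuzovlev, Sov. Phys. JETP **45**, 125 (1977); G. E. Crooks, Phys. Rev. E **61**, 2361 (2000). For a fixed memory kernel see T. Speck and U. Seifert, J. Stat. Mech. (2007) L09002.

[15] R. Zwanzig, J. Stat. Phys. **9**, 215 (1973).

[16] O. S. Narayanaswamy, J. Am. Ceram. Soc. **54**, 491 (1971).

[17] R. L. Stratonovich, *Nonlinear Nonequilibrium Thermodynamics I* (Springer, 1992).

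[18] H. E. Cook, Acta Metall. **18**, 297 (1970).
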